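\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\br}{\bar{\rho}}
\allowdisplaybreaks

\begin{document}
\title{A short existence proof for compressible flows with a
density-dependent viscosity coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Fang on global weak
solutions of the 2-D compressible Navier-Stokes equations with
$\lambda=\lambda(\rho)$, small energy and possible vacuum. By truncating
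the effective viscous flux, we obtain a Gagliardo-Nirenberg inequality for
$\nabla u$ which contains no pressure term. The velocity estimates then
close as they do for an incompressible fluid, with no space-time estimate
of the pressure and no bootstrap on the energy functionals. The densities
converge by a Gronwall inequality for their variance, and $P,\lambda\in C^1$
is enough.
\end{abstract}

\section{Introduction}
This paper concerns the compressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)
=\mu\Delta u+\nabla((\mu+\lambda(\rho))\dv u)+\rho f
\end{array}\right.
\end{equation}
in $\R^2\times(0,\infty)$, subject to
\begin{equation}\label{IC}
(\rho,u)\to(\tr,0)\ \textrm{ as }|x|\to\infty,\qquad
(\rho,u)|_{t=0}=(\rho_0,u_0)\in L^\infty\times H^1 .
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The pressure law
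$P$, the viscosities $\mu$ and $\lambda$, the force $f$ and the constant
$\tr>0$ are given. The condition at infinity means that $\rho-\tr$ and $u$
are square integrable.

Zhang and Fang \cite[Theorem 1.1]{ZF} showed that this problem has a global
weak solution when the energy is small, even if the density has large
oscillations or vanishes on an open set. Our purpose is to prove their
theorem in a simpler way. We begin with its statement.

\begin{defn}
A pair $(\rho,u)$, with $\rho$ bounded and $u\in L^2_{loc}([0,\infty);H^1)$,
is a weak solution of (\ref{NS})--(\ref{IC}) if it satisfies (\ref{IC}) and
\begin{align}
\int\rho\phi\,dx\Big|_{t_1}^{t_2}
&=\int_{t_1}^{t_2}\!\!\int\rho(\phi_t+u\cdot\nabla\phi)\,dxdt,\label{W1}\\
\int\rho u\cdot\psi\,dx\Big|_{t_1}^{t_2}
&=\int_{t_1}^{t_2}\!\!\int\big\{\rho u\cdot(\psi_t+u\cdot\nabla\psi)
-\mu\nabla u:\nabla\psi\nonumber\\
&\qquad\qquad+(P-(\mu+\lambda)\dv u)\dv\psi+\rho f\cdot\psi\big\}\,dxdt
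\label{W2}
\end{align}
whenever $0\le t_1\le t_2$ and
$\phi,\psi^1,\psi^2\in C^1_0(\R^2\times[t_1,t_2])$.
\end{defn}

Let $\br>\tr$ and $q\in(0,2)$. Our hypotheses on the coefficients are that,
on $[0,\br]$,
\begin{equation}\label{H}
\left\{\begin{array}{l}
P,\lambda\in C^1,\quad \mu>0,\quad \lambda\ge0,\quad
q^2(\mu+\lambda)<4\mu,\\
P(0)=0,\quad P'(\tr)>0,\quad
(\rho-\tr)(P(\rho)-P(\tr))>0\ \textrm{ for }\rho\ne\tr .
\end{array}\right.
\end{equation}
Write $\|\cdot\|_s$ for the norm of $L^s(\R^2)$, and put
$\sigma(t)=\min\{1,t\}$,
$$
p(\rho)=P(\rho)-P(\tr),\qquad \nu(\rho)=2\mu+\lambda(\rho),\qquad
G(\rho)=\rho\int_{\tr}^{\rho}\frac{p(s)}{s^2}\,ds .
$$
The data enter through the same quantities as in \cite{ZF}:
\begin{align*}
C_0&=\int\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\\
C_f&=\sup_{t\ge0}\|f\|_2^2+\int_0^\infty\big(\|f\|_2+\|f\|_2^2
+\sigma^4\|\nabla f\|_4^4+\sigma^3\|f_t\|_2^2\big)dt,\\
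M_q&=\|\nabla u_0\|_2^2+\sup_{t\ge0}\|f\|_{2+q}
+\int_0^\infty\big(\sigma^2\|f_t\|_2^2+\sigma^3\|\nabla f\|_4^4\big)dt\\
&\qquad+\int_0^\infty\sigma^{2+\frac q2}\big(\|f_t\|_{2+q}^{2+q}
+\|\nabla f\|_{4+2q}^{4+2q}\big)dt .
\end{align*}
We set $E=C_0+C_f$. The effective viscous flux, the vorticity and the
convective derivative are
$$
F=\nu\dv u-p,\qquad w=\curl u=\partial_1u^2-\partial_2u^1,\qquad
\dot g=\frac{Dg}{Dt}=g_t+u\cdot\nabla g .
$$
Finally, $\langle g\rangle^\alpha$ is the H\"older seminorm on $\R^2$, and
$\langle g\rangle^{\alpha,\beta}_{A}$ is the least $K$ such that
$|g(x,t)-g(x',t')|\le K(|x-x'|^\alpha+|t-t'|^\beta)$ on $A$.

\begin{thm}\label{T}
Assume (\ref{H}), and let $M>0$ and $\br_1\in(\tr,\br)$. There exist
$\varepsilon,C>0$, depending only on $\tr,\br_1,\br,P,\lambda,\mu,q,M$,
with the following property. If
\begin{equation}\label{data}
0\le\rho_0\le\br_1,\qquad E\le\varepsilon,\qquad M_q\le M,
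\end{equation}
then (\ref{NS})--(\ref{IC}) has a global weak solution such that
\begin{equation}\label{T1}
C^{-1}\inf\rho_0\le\rho\le\br\ \textrm{ a.e.},\qquad
\rho-\tr,\ \rho u\in C([0,\infty);H^{-1}),
\end{equation}
\begin{align}
&\sup_{t>0}\int\big(\rho|u|^2+|\rho-\tr|^2+\sigma|\nabla u|^2\big)dx
+\int_0^\infty\!\!\int|\nabla u|^2dxdt\nonumber\\
&\quad+\int_0^\infty\!\!\int\big(\sigma|(\rho u)_t+\dv(\rho u\otimes u)|^2
+\sigma|\dot u|^2+\sigma^2|\nabla\dot u|^2\big)dxdt\le CE,\label{T2}
\end{align}
\begin{equation}\label{T3}
\sup_{t>0}\|\nabla u\|_2^2+\int_0^\infty\sigma\|\nabla\dot u\|_2^2\,dt\le C,
\end{equation}
and, for $0<\tau<T$, $\alpha\in(0,1)$ and $\alpha'\in(0,\frac q{2+q}]$,
\begin{equation}\label{T4}
\int_0^T\|F\|_\infty dt\le C(1+T),\qquad
\sup_{t\ge\tau}\big(\|\nabla F\|_2+\|\nabla w\|_2\big)\le C(\tau)E^{\frac12},
\end{equation}
\begin{equation}\label{T5}
\langle u\rangle^{\alpha,\frac{\alpha}{2+2\alpha}}_{\R^2\times[\tau,\infty)}
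\le C(\alpha,\tau)E^{\frac{1-\alpha}2},
\end{equation}
\begin{equation}\label{T6}
\langle F\rangle^{\alpha',\frac{\alpha'}{2+2\alpha'}}_{\R^2\times[\tau,T]}
+\langle w\rangle^{\alpha',\frac{\alpha'}{2+2\alpha'}}_{\R^2\times[\tau,T]}
\le C(\tau,T).
\end{equation}
\end{thm}

\begin{rem}
In \cite{ZF} it is also assumed that $\lambda\in C^2$, and that either
$P\in C^2$ or $P/(2\mu+\lambda)$ is monotone. The bound (\ref{T2}) is stated
there with $E^{1/2}$ in place of $E$, and it contains $\sigma|\dot u|^2$
only when $\inf\rho_0>0$.
\end{rem}

\begin{rem}
One exponent in \cite{ZF} has to be corrected. The bound (\ref{T5}) is
printed there with $E^\theta$, $\theta$ independent of $\alpha$, although the
proof \cite[Lemma 2.3]{ZF} produces the power $\frac{1-\alpha}2$.
Remark \ref{Rexp} shows that no positive exponent works for all $\alpha$.
\end{rem}

Let us explain where the simplification comes from. The energy estimates for
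$\nabla u$ and $\dot u$ leave the error terms $\|\nabla u\|_3^3$ and
$\|\nabla u\|_4^4$. These are usually treated by means of
$$
\|\nabla u\|_s\le C(\|F\|_s+\|w\|_s+\|p\|_s).
$$
But the energy gives no integrability of $p$ or $F$ over
$t\in(0,\infty)$. One therefore needs a space-time estimate of the pressure
in terms of $F$, and in \cite{ZF} the coupled inequalities are closed by a
smallness bootstrap and then derived again with other time weights. We
apply the Gagliardo-Nirenberg inequality to $(|F|-\max|p|)_+$ instead of
$F$. This function is as regular as $F$ in $H^1$, and it is bounded pointwise
by $C|\dv u|$. The result, Lemma \ref{Lkey}, is
$$
\|\nabla u\|_s^s\le C\|\nabla u\|_2^2\,
\big(1+\|\sqrt\rho\,\dot u\|_2\big)^{s-2},\qquad 2\le s<\infty .
$$
Both error terms now carry the integrable factor $\|\nabla u\|_2^2$, so the
pressure estimate and the bootstrap disappear. Smallness of $E$ is used
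once, to bound the density.

Two other steps become simpler. In \cite{ZF} the density bound rests on a
time-weighted $L^{2+q}$ estimate of $\dot u$ on the whole of $(0,\infty)$.
Here it follows from the $L^2$ estimates, and the $L^{2+q}$ norm is needed
only on intervals $[\tau,T]$, where H\"older's inequality suffices. Also, we
measure the oscillations of the approximate densities by their variance,
which requires neither convexity nor monotonicity. The estimates and the
global smooth solutions are obtained in Section \ref{S2}, and the limit is
taken in Section \ref{S3}. Apart from standard inequalities, the proof quotes
two results: local existence for smooth data without vacuum, and the
renormalization lemma of DiPerna and Lions.

We close with some comments on earlier work. Solutions of this type were
introduced by Hoff \cite{Hoff} for constant viscosities. Zhang \cite{Z}
carried the argument of \cite{ZF} over to classical solutions and to three
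dimensions. Later developments include classical solutions with vacuum
\cite{HLX}, large bulk viscosity \cite{DM,LZ}, and large data under a growth
condition on $\lambda$ \cite{FJLL}, in the line of Vaigant and Kazhikhov
\cite{VK}. The recent papers \cite{LZ,FJLL} also use space-time estimates of
the pressure, and we have not found Lemma \ref{Lkey} in the literature.

The remaining tools are borrowed. The two energy estimates involving
$\dot u$ are Hoff's; the divergence form of the equation for $\dot u$ appears,
for instance, in \cite{FJLL}. The multiplier $|\dot u|^q\dot u$, the
interpolation for $\|F\|_\infty$ and the averaging argument for H\"older
continuity in time are as in \cite{ZF}. Controlling the density through
$\nabla\dot u$ and an argument of Zlotnik \cite{Zl} follows \cite{HLX}. Smooth
solutions are continued by the method of Beale, Kato and Majda \cite{BKM}.
The variance argument is a variant of the one for $\rho\ln\rho$ in
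\cite{VK,ZF}, with the renormalization $\rho^2$ familiar from transport
theory \cite{DL}.

\section{A priori estimates}\label{S2}
In this section $P$ and $\lambda$ are smooth,
$f\in C^\infty([0,\infty);H^m)$ for every $m$, $E\le1$ and $M_q\le M$. By a
\emph{smooth solution} on $[0,T]$ we mean a solution with
\begin{equation}\label{class}
\rho-\tr,\,u\in C([0,T];H^3),\quad u\in L^2(0,T;H^4),\quad
0<\inf\rho\le\sup\rho<\br .
\end{equation}
The equations then give $u_t,\dot u\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and
$\partial_t\dot u\in L^2(0,T;L^2)$, which justifies the computations below.
We fix such a solution and write
$$
y(t)=\int\rho|\dot u|^2dx .
$$

By (\ref{H}) there is $c_0>0$ such that
\begin{equation}\label{c0}
(s-\tr)p(s)\ge c_0(s-\tr)^2,\qquad
\mu-\frac{q^2}4(\mu+\lambda(s))\ge c_0,\qquad s\in[0,\br].
\end{equation}
Unless further arguments are shown, constants depend only on
$\tr,\br_1,\br,\mu,q,M,c_0$ and bounds for the $C^1$ norms of $P$ and
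$\lambda$. In particular they do not depend on $T$ or $\inf\rho_0$. By
(\ref{c0}), $G(\rho)$ is comparable to
$\rho\ln(\rho/\tr)-\rho+\tr$, hence to $(\rho-\tr)^2$, on $[0,\br]$.

With $\nabla^\perp=(-\partial_2,\partial_1)$ we have
$\Delta u=\nabla\dv u+\nabla^\perp w$, and the momentum equation reads
\begin{equation}\label{mom}
\rho(\dot u-f)=\nabla F+\mu\nabla^\perp w .
\end{equation}
Since the Riesz transforms are bounded on $L^s$ for $1<s<\infty$,
\begin{equation}\label{CZ}
\|\nabla u\|_s\le C_s\|(\dv u,w)\|_s,\qquad
\|(\nabla F,\nabla w)\|_s\le C_s\|\rho(\dot u-f)\|_s .
\end{equation}
We shall often use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_s^s\le C_s\|g\|_2^2\|\nabla g\|_2^{s-2},\qquad g\in H^1,\quad
2\le s<\infty .
\end{equation}
The letter $\mathcal R$ stands for any quantity with
$|\mathcal R|\le C(|\nabla u|+|\nabla u|^2)$ pointwise. Such terms arise from
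\begin{equation}\label{rules}
\frac{D}{Dt}\partial_ku=\partial_k\dot u-\partial_ku\cdot\nabla u,\qquad
|\dot p|+|\dot\lambda|\le C|\dot\rho|\le C|\nabla u| .
\end{equation}

\begin{prop}\label{P1}
We have
\begin{equation}\label{en}
\sup_{[0,T]}\int\big(\rho|u|^2+|\rho-\tr|^2\big)dx
+\int_0^T\|\nabla u\|_2^2\,dt\le CE,
\end{equation}
and, at each time and for every $v\in H^1$,
\begin{equation}\label{Poi}
\|v\|_2^2\le C\int\rho|v|^2dx+CE\|\nabla v\|_2^2 .
\end{equation}
\end{prop}
\begin{proof}
Since $\rho G'-G=p$, multiplying the momentum equation by $u$ gives
$$
\frac d{dt}\int\Big(\frac12\rho|u|^2+G\Big)dx
+\int\big(\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2\big)dx=\int\rho f\cdot u\,dx .
$$
The time integral of the right side is at most
$CC_f\sup_t\|\sqrt\rho\,u\|_2$, and (\ref{en}) follows. Next, by (\ref{GN}),
$$
\int(\tr-\rho)|v|^2dx\le\|\rho-\tr\|_2\|v\|_4^2
\le\frac{\tr}2\|v\|_2^2+CE\|\nabla v\|_2^2,
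$$
which is (\ref{Poi}).
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{Lkey}
For $2\le s<\infty$ and $t\in[0,T]$,
\begin{equation}\label{key}
\|\nabla u\|_s^s\le C_s\|\nabla u\|_2^2\,(1+y)^{\frac{s-2}2}.
\end{equation}
\end{lem}
\begin{proof}
Let $K=\max_{[0,\br]}|p|$ and $g=(|F|-K)_+$. From $\nu\dv u=F+p$ we get
$$
g\le\nu|\dv u|\le g+2K,\qquad |\nabla g|\le|\nabla F| .
$$
Thus $|\dv u|\le C$ where $g\le1$, and $|\dv u|\le Cg$ elsewhere. Hence
$|\dv u|^s\le C_s(|\dv u|^2+g^s)$. Applying (\ref{GN}) to $g$ and $w$, and
using $\|g\|_2\le C\|\dv u\|_2$, we find
$$
\|\dv u\|_s^s+\|w\|_s^s\le
C_s\|\nabla u\|_2^2\big(1+\|\nabla F\|_2^{s-2}+\|\nabla w\|_2^{s-2}\big).
$$
Now use (\ref{CZ}) and $\|f\|_2\le1$.
\end{proof}

\begin{prop}\label{P2}
For $k=0,1$,
\begin{equation}\label{A1}
\sup_{[0,T]}\sigma^k\|\nabla u\|_2^2+\int_0^T\sigma^ky\,dt\le CE^k,
\qquad \sup_{[0,T]}\|u\|_2^2\le CE .
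\end{equation}
\end{prop}
\begin{proof}
Let $Q=\frac12\nu(\dv u)^2+\frac12\mu w^2-p\dv u$ and
$\Phi=\int Q\,dx+C_1E$. Since $\|p\|_2^2\le CE$, we can fix $C_1$ so that
$$
C^{-1}\|\nabla u\|_2^2\le\Phi\le C(\|\nabla u\|_2^2+E).
$$
By (\ref{rules}),
$$
Q_t+\dv(Qu)=F\dv\dot u+\mu w\curl\dot u+|\nabla u|\mathcal R .
$$
Multiplying (\ref{mom}) by $\dot u$ and integrating, we therefore obtain
$$
\Phi'+y\le C\big(y^{\frac12}\|f\|_2+\|\nabla u\|_2^2+\|\nabla u\|_3^3\big).
$$
By (\ref{key}) with $s=3$ and Young's inequality,
\begin{equation}\label{Phi}
\Phi'+\tfrac12y\le C\|f\|_2^2+C\|\nabla u\|_2^2(1+\Phi).
\end{equation}
Gronwall's inequality and (\ref{en}) give $\Phi\le C$, so the right side of
(\ref{Phi}) has integral at most $CE$. This proves the case $k=0$. For $k=1$,
multiply (\ref{Phi}) by $\sigma$ and note that
$\int_0^T\sigma'\Phi\,dt\le CE$. The bound for $\|u\|_2$ follows from
(\ref{Poi}).
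\end{proof}

One computation serves for all our estimates of $\dot u$.

\begin{lem}\label{Lv}
For $r=0$ and $r=q$,
\begin{align}
&\frac d{dt}\int\rho|\dot u|^{2+r}dx+c_0\int|\dot u|^r|\nabla\dot u|^2dx
\nonumber\\
&\qquad\le C\int|\dot u|^r\big(|\nabla u|^2+|\nabla u|^4\big)dx
+C\int\rho|\dot u|^{1+r}|\dot f|\,dx .\label{vr}
\end{align}
\end{lem}
\begin{proof}
Put $v=\dot u$. Then $\rho(v-f)=\dv S$, where
$S=\mu\nabla u+((\mu+\lambda)\dv u-p)I$. For any function $g$ and vector
field $W$, the product rule and the mass equation give
\begin{align*}
(\rho g)_t+\dv(\rho gu)&=\rho\dot g,\\
(\dv W)_t+\dv(u\dv W)&=\dv\big(\dot W+W\dv u-W\cdot\nabla u\big).
\end{align*}
Apply these to the components of $v-f$ and the rows of $S$. By (\ref{rules})
and $|S|\le C(1+|\nabla u|)$,
$$
\rho\dot v=\dv\big(\mu\nabla v+(\mu+\lambda)(\dv v)I+\mathcal R\big)
+\rho\dot f .
$$
We multiply by $|v|^rv$ and integrate. The left side gives
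$\frac1{2+r}\frac d{dt}\int\rho|v|^{2+r}dx$. By (\ref{c0}), the viscous terms
satisfy
\begin{align*}
&\mu\nabla v:\nabla(|v|^rv)+(\mu+\lambda)\dv v\,\dv(|v|^rv)\\
&\quad\ge|v|^r\Big(\mu|\nabla v|^2
+(\mu+\lambda)\big((\dv v)^2-r|\dv v||\nabla v|\big)\Big)
\ge c_0|v|^r|\nabla v|^2 .
\end{align*}
Finally,
$|\mathcal R||\nabla(|v|^rv)|\le\frac{c_0}2|v|^r|\nabla v|^2
+C|v|^r|\mathcal R|^2$.
\end{proof}

\begin{prop}\label{P3}
For $k=0,1$,
\begin{equation}\label{A2}
\sup_{[0,T]}\sigma^{k+1}y+\int_0^T\sigma^{k+1}\|\nabla\dot u\|_2^2\,dt\le CE^k,
\qquad \int_0^T\sigma\|\dot u\|_2^2\,dt\le CE .
\end{equation}
\end{prop}
\begin{proof}
By (\ref{key}) and (\ref{A1}), $\|\nabla u\|_4^4\le C(\|\nabla u\|_2^2+y)$.
So (\ref{vr}) with $r=0$ gives
$$
(\sigma^{k+1}y)'+c_0\sigma^{k+1}\|\nabla\dot u\|_2^2
\le C\big(\|\nabla u\|_2^2+\sigma^ky+\sigma^{k+2}\|\dot f\|_2^2\big).
$$
Here $\dot f=f_t+u\cdot\nabla f$, and by (\ref{GN}) and (\ref{A1}),
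$$
\sigma^2\|u\cdot\nabla f\|_2^2\le\|u\|_4^4+\sigma^4\|\nabla f\|_4^4
\le C\|\nabla u\|_2^2+\sigma^4\|\nabla f\|_4^4 .
$$
By (\ref{en}), (\ref{A1}) and the definitions of $C_f$ and $M_q$, the right
side of the differential inequality has integral at most $CE^k$. This proves
the first bound. The second follows from (\ref{Poi}), (\ref{A1}) with $k=1$,
and the first bound with $k=0$.
\end{proof}

These estimates already control the flux and the density pointwise.

\begin{prop}\label{P4}
For $0\le t_1\le t_2\le T$,
\begin{equation}\label{Finf}
\int_{t_1}^{t_2}\|(F,w)\|_\infty dt\le CE^{\frac q{4+4q}}(1+t_2-t_1).
\end{equation}
\end{prop}
\begin{proof}
It is enough to treat an interval $J$ of length at most one. Let $g=(F,w)$
and $\beta=\frac{2+q}{2+2q}<1$. The Gagliardo-Nirenberg inequality
$\|g\|_\infty\le C\|g\|_2^{1-\beta}\|\nabla g\|_{2+q}^\beta$ and H\"older's
inequality give
$$
\int_J\|g\|_\infty dt\le C\Big(\int_J\|g\|_2^2dt\Big)^{\frac{1-\beta}2}
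\Big(\int_J\sigma\|\nabla g\|_{2+q}^2dt\Big)^{\frac\beta2}
\Big(\int_J\sigma^{-\beta}dt\Big)^{\frac12}.
$$
The first integral on the right is at most $CE$ by (\ref{en}). The second is
bounded by (\ref{A2}), because $\|\nabla g\|_{2+q}\le C(\|\dot u\|_{H^1}+M)$
by (\ref{CZ}). The third is at most $(1-\beta)^{-1}$.
\end{proof}

\begin{prop}\label{P5}
There are constants $\varepsilon_0\in(0,1]$ and $\br_2<\br$ such that, if
$E\le\varepsilon_0$ and $\rho_0\le\br_1$, then
$$
C^{-1}\inf\rho_0\le\rho\le\br_2\quad\textrm{on }\R^2\times[0,T].
$$
\end{prop}
\begin{proof}
By (\ref{c0}) we can fix $\eta>0$ such that $\br_2:=e^\eta\br_1<\br$,
$p/\nu\ge\eta$ on $[\br_1,\br]$, and $p/\nu\le-\eta$ on $[0,\tr/2]$. Choose
$\varepsilon_0$ so that the right side of (\ref{Finf}) is at most
$2\mu\eta(1+t_2-t_1)$. Along a particle path,
$$
\frac d{dt}\ln\rho=-\frac p\nu-\frac F\nu .
$$
If $\rho>\br_1$ at time $t_2$ on this path, let $t_1$ be the last earlier time
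at which $\rho=\br_1$. Then
$$
\ln\frac{\rho(t_2)}{\br_1}\le-\eta(t_2-t_1)+\eta(1+t_2-t_1)=\eta .
$$
The same argument below the level $\frac12\inf\rho_0\le\frac12\tr$ gives
$\rho\ge\frac12e^{-\eta}\inf\rho_0$.
\end{proof}

Next we turn to regularity at positive times. The constants $C(\tau,T)$ are
nondecreasing in $T$.

\begin{prop}\label{P6}
Let $0<\tau<T$. The bounds (\ref{T4})--(\ref{T6}) hold with $t$ restricted to
$[0,T]$. Moreover $|u|\le C(\tau)$ and $|F|+|w|\le C(\tau,T)$ on
$\R^2\times[\tau,T]$.
\end{prop}
\begin{proof}
For $t\ge\tau/2$ and $2\le s<\infty$, the estimates (\ref{A1}), (\ref{A2}),
(\ref{CZ}) and (\ref{key}) give
\begin{equation}\label{pos}
\|u\|_{H^1}^2+y+\|(\nabla F,\nabla w)\|_2^2\le C(\tau)E,\qquad
\|\nabla u\|_s\le C(s,\tau)E^{\frac1s}.
\end{equation}
With (\ref{Finf}), this proves (\ref{T4}). By Morrey's inequality with
$s=\frac2{1-\alpha}$, it also gives $|u|\le C(\tau)$ and
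$\langle u(t)\rangle^\alpha\le C(\alpha,\tau)E^{\frac{1-\alpha}2}$.

Let $z=\int\rho|\dot u|^{2+q}dx$ and $m=\frac4{2-q}$. By H\"older's and Young's
inequalities,
\begin{gather*}
z\le Cy^{\frac q2}\|\dot u\|_m^2,\qquad
\int|\dot u|^q\big(|\nabla u|^2+|\nabla u|^4\big)dx
\le\|\dot u\|_2^q\big(\|\nabla u\|_m^2+\|\nabla u\|_{2m}^4\big),\\
\int\rho|\dot u|^{1+q}|\dot f|\,dx
\le z+C\big(\|f_t\|_{2+q}+\|u\|_{4+2q}\|\nabla f\|_{4+2q}\big)^{2+q}.
\end{gather*}
Hence, by (\ref{pos}) and (\ref{vr}) with $r=q$, both $z$ and $z'$ are bounded
above on $[\tau/2,T]$ by
$$
C(\tau)\big(1+\|\dot u\|_{H^1}^2+\|f_t\|_{2+q}^{2+q}
+\|\nabla f\|_{4+2q}^{4+2q}\big),
$$
whose integral is at most $C(\tau,T)$. Integrating $((t-\tau/2)z)'$, we get
$z\le C(\tau,T)$ on $[\tau,T]$. By (\ref{CZ}), $\nabla F$ and $\nabla w$ are then
bounded in $L^{2+q}$. As $F$ and $w$ are bounded in $L^2$, they are bounded in
$L^\infty\cap C^{\alpha'}(\R^2)$ for $t\in[\tau,T]$, uniformly in
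$\alpha'\le\frac q{2+q}$.

It remains to prove continuity in time. Suppose that
$\langle g(t)\rangle^\alpha\le K$ on $[\tau,T]$ and
$\|g_t\|_{L^2(\R^2\times[\tau,T])}\le K$. Comparing $g$ with its mean over the
disc of radius $R=|t-t'|^{\frac1{2+2\alpha}}$ about $x$, we find
$$
|g(x,t)-g(x,t')|\le K\big(2R^\alpha+R^{-1}|t-t'|^{\frac12}\big)
=3K|t-t'|^{\frac\alpha{2+2\alpha}} .
$$
We apply this to $u$, and with $\alpha'$ to $F$ and $w$. By (\ref{rules}),
\begin{gather*}
u_t=\dot u-u\cdot\nabla u,\\
F_t=\nu\dv\dot u-u\cdot\nabla F+\mathcal R,\qquad
w_t=\curl\dot u-u\cdot\nabla w+\mathcal R .
\end{gather*}
By (\ref{en}), (\ref{A2}) and (\ref{pos}), the norm in $L^2(\R^2\times[\tau,T])$
is at most $C(\tau)E^{1/2}$ for $u_t$, and at most $C(\tau,T)$ for $F_t$ and
$w_t$. This proves (\ref{T5}) and (\ref{T6}).
\end{proof}

To construct smooth solutions we quote the classical local existence theorem
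for hyperbolic-parabolic systems \cite{VH}, \cite[Chapter II]{Ka}, which is
also the starting point of \cite{Z}. In that theory $\nabla P$ and the given
force are lower order terms in the parabolic equation for $u$, so the sign of
$P'$ plays no role.

\begin{lem}\label{Lloc}
Let $P,\lambda,f$ be smooth as above, $\rho_0-\tr,u_0\in H^3$, and let $\rho_0$
take values in a compact interval $J\subset(0,\br)$. Then there is a unique
solution in the class (\ref{class}) on some interval $[0,T_0]$. For fixed
coefficients, $T_0>0$ depends only on $J$ and on bounds for
$\|(\rho_0-\tr,u_0)\|_{H^3}$ and for the Sobolev norms of $f$ on $[0,1]$.
\end{lem}

\begin{prop}\label{P7}
If in addition $\rho_0\le\br_1$, $E\le\varepsilon_0$ and $M_q\le M$, then this
solution exists for all time.
\end{prop}
\begin{proof}
Suppose that the maximal time $T^*$ is finite. We work on $[T^*/2,T^*)$, and in
this proof constants may depend on $T^*$, the coefficients and the smooth data.
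By Propositions \ref{P2}, \ref{P5} and \ref{P6}, $\rho$ stays in a compact subset
of $(0,\br)$, and $\|u\|_{H^1}+\|(\dv u,w)\|_\infty\le C$. Let $\partial$ run over
the spatial derivatives of order three, and set
$$
X^2=4+\sum_\partial\int\big(|\partial\rho|^2+\rho|\partial u|^2\big)dx,\qquad
Y=X+\|\nabla^4u\|_2 .
$$
By Lemma \ref{Lloc}, a bound for $X$ will contradict the maximality of $T^*$.

Apply the Gagliardo-Nirenberg inequality
$\|\nabla^jg\|_{6/j}\le C\|g\|_\infty^{1-j/3}\|\nabla^3g\|_2^{j/3}$ to the bounded
functions $\rho-\tr$, $\dv u$ and $w$. With the chain rule, H\"older's inequality
and (\ref{CZ}), it gives, for $j=1,2,3$,
\begin{equation}\label{tame}
\|\nabla^j(\rho,\rho^{-1},\nu,p)\|_{6/j}\le CX^{\frac j3},\qquad
\|\nabla^j(\nabla u,F)\|_{6/j}\le CY^{\frac j3}.
\end{equation}
Differentiating the mass equation, and (\ref{mom}) divided by $\rho$, we get
$$
\frac{D}{Dt}\partial\rho=R_1,\qquad
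\rho\frac{D}{Dt}\partial u
=\nabla(\nu\dv\partial u+R_2)+\mu\nabla^\perp\partial w+\rho(R_3+R_4),
$$
where
\begin{align*}
R_1&=-[\partial,u\cdot\nabla]\rho-\partial(\rho\dv u),&
\|R_1\|_2&\le C(\|\nabla u\|_\infty X+Y),\\
R_2&=[\partial,\nu]\dv u-\partial p,&
\|R_2\|_2&\le CX^{\frac13}Y^{\frac23},\\
R_3&=[\partial,\rho^{-1}](\nabla F+\mu\nabla^\perp w),&
\|R_3\|_{3/2}&\le CX^{\frac13}Y,\\
R_4&=\partial f-[\partial,u\cdot\nabla]u,&
\|R_4\|_2&\le C(1+\|\nabla u\|_\infty X).
\end{align*}
The first three bounds follow from Leibniz's rule and (\ref{tame}); every term
of $R_2$ and $R_3$ contains a derivative of a function of $\rho$. The last uses
$\|\nabla^2u\|_4^2\le C\|\nabla u\|_\infty\|\nabla^3u\|_2$. Multiply the two
equations by $\partial\rho$ and $\partial u$ and integrate (for the transport
equation, after the usual mollification). Since
$\|\partial u\|_3\le CY^{2/3}$ by (\ref{tame}), we obtain
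$$
(X^2)'+C^{-1}Y^2\le C(1+\|\nabla u\|_\infty)X^2+CX^{\frac13}Y^{\frac53}.
$$
By Young's inequality, $X'\le C(1+\|\nabla u\|_\infty)X$. A dyadic decomposition
in frequency and Bernstein's inequalities give
$$
\|\nabla u\|_\infty\le C\|\nabla u\|_2
+C\sum_{j\ge0}\min\big\{\|(\dv u,w)\|_\infty,\,2^{-j}\|\nabla^3u\|_2\big\}
\le C\ln X .
$$
Thus $X'\le CX\ln X$, and $X$ is bounded on $[T^*/2,T^*)$.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S3}
Let $j_\delta(x)$ and $\zeta_\delta(s)$ be nonnegative mollifiers, the latter
supported in $(0,\delta)$. Set
\begin{gather*}
\rho_0^\delta=(1-\delta)j_\delta*\rho_0+\delta\tr,\qquad
u_0^\delta=j_\delta*u_0,\\
f^\delta(t)=\int\zeta_\delta(s)\,j_\delta*f(t+s)\,ds .
\end{gather*}
Then $\max\{\inf\rho_0,\delta\tr\}\le\rho_0^\delta\le\br_1$. Since $\sigma$ is
nondecreasing, this regularization does not increase $C_f$ or $M_q$. Choose smooth
$P^\delta$ and $\lambda^\delta\ge0$ converging to $P$ and $\lambda$ in
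$C^1([0,\br])$, with $P^\delta(0)=0$. For small $\delta$ they satisfy (\ref{c0})
with $c_0/2$. The initial kinetic energies converge, and
$\int G^\delta(\rho_0^\delta)dx\le C\|\rho_0-\tr\|_2^2$. Hence $E^\delta\le CE$ for
small $\delta$, and we fix $\varepsilon$ so that this is at most $\varepsilon_0$.
Proposition \ref{P7} provides global smooth solutions $(\rho^\delta,u^\delta)$, which
obey Propositions \ref{P1}--\ref{P6} uniformly in $\delta$. We pass to subsequences
without further mention.

\medskip
\noindent\textbf{Step 1. The velocity and the flux.}
By Proposition \ref{P6} and the Ascoli-Arzel\`a theorem,
$$
(u^\delta,w^\delta,F^\delta)\to(u,w,F_*)\quad
\textrm{locally uniformly in }\R^2\times(0,\infty).
$$
By (\ref{en}) and (\ref{A1}), $u^\delta\to u$ in $L^2_{loc}(\R^2\times[0,\infty))$,
$\nabla u^\delta\rightharpoonup\nabla u$ in $L^2(\R^2\times(0,\infty))$, and
$w=\curl u$. By (\ref{Finf}) and Fatou's lemma,
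$\int_0^T\|F_*\|_\infty dt\le C(1+T)$.

Since $u^\delta$ is bounded in $L^\infty(0,\infty;H^1)$, the equations show that
$\rho^\delta-\tr$ and $\rho^\delta u^\delta$ are uniformly Lipschitz from $[0,\infty)$
to $H^{-1}$. They are also bounded in $L^2$. So they converge weakly in $L^2$ for
every $t\ge0$, and the limits $\rho-\tr$ and $\rho u$ are Lipschitz in $H^{-1}$, with
initial values $\rho_0-\tr$ and $\rho_0u_0$. This gives (\ref{W1}) and, by
Proposition \ref{P5}, (\ref{T1}).

\medskip
\noindent\textbf{Step 2. The density.}
Extend $(\rho^\delta,u^\delta)$ and $(\rho,u)$ to $t<0$ by $(\rho_0^\delta,0)$ and
$(\rho_0,0)$. The mass equation then holds in $\mathcal D'(\R^2\times\R)$. We use the
following consequence of the commutator lemma \cite[Lemma II.1]{DL}: a bounded
distributional solution of the mass equation with $u\in L^2_{loc}(\R;H^1)$ satisfies
\begin{equation}\label{ren}
(\rho^2)_t+\dv(\rho^2u)+\rho^2\dv u=0 .
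\end{equation}
Let $V\ge0$ be the weak-$*$ limit of $(\rho^\delta-\rho)^2$ in $L^\infty$. It is also
the limit of $(\rho^\delta)^2-\rho^2$. It vanishes for $t<0$, and
$V\in L^\infty(\R;L^1\cap L^\infty)$ by (\ref{en}). Let $B$ be the weak limit in $L^2$
of $((\rho^\delta)^2-\rho^2)\dv u^\delta$. Subtracting (\ref{ren}) from the same
equation for $\rho^\delta$ and letting $\delta\to0$, we get
\begin{equation}\label{V}
V_t+\dv(Vu)=-B .
\end{equation}

Put $\Gamma(s)=(F_*+p(s))/\nu(s)$, so that
$|\Gamma|+|\partial_s\Gamma|\le C(1+|F_*|)$. By Step 1,
$\dv u^\delta-\Gamma(\rho^\delta)\to0$ uniformly on compact subsets of
$\R^2\times(0,\infty)$. On such sets, therefore,
$$
\big|((\rho^\delta)^2-\rho^2)(\dv u^\delta-\Gamma(\rho))\big|
\le C(1+|F_*|)(\rho^\delta-\rho)^2+o(1).
$$
In the limit, $|B-V\Gamma(\rho)|\le C(1+|F_*|)V$, and so $|B|\le C(1+|F_*|)V$ a.e.
As $Vu\in L^\infty(\R;L^1)$, we may integrate (\ref{V}) over $\R^2$ to find
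$$
\|V(t)\|_1\le C\int_0^t(1+\|F_*(s)\|_\infty)\|V(s)\|_1\,ds
\quad\textrm{for a.e. }t>0 .
$$
By Gronwall's inequality $V=0$. Hence $\rho^\delta\to\rho$ in
$L^s_{loc}(\R^2\times[0,\infty))$ for all $s<\infty$.

\medskip
\noindent\textbf{Step 3. Conclusion.}
Now $P^\delta(\rho^\delta)\to P(\rho)$ and $\lambda^\delta(\rho^\delta)\to\lambda(\rho)$
in the same spaces. Together with Step 1, this gives (\ref{W2}) and shows that $F_*$
is a continuous representative of $F$. In the sense of distributions for $t>0$, we
also have $\dot u^\delta\to u_t+u\cdot\nabla u$ and
$$
\rho^\delta\dot u^\delta=(\rho^\delta u^\delta)_t
+\dv(\rho^\delta u^\delta\otimes u^\delta)\to(\rho u)_t+\dv(\rho u\otimes u).
$$
So (\ref{T2}) and (\ref{T3}) follow from (\ref{en}), (\ref{A1}) and (\ref{A2}) by weak
lower semicontinuity. In the same way, and by locally uniform convergence,
(\ref{T4})--(\ref{T6}) follow from Proposition \ref{P6}. Theorem \ref{T} is proved.
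\hfill$\square$

\begin{rem}\label{Rexp}
The power of $E$ in (\ref{T5}) cannot be replaced by a fixed $\theta>0$. Take
$u_0=0$, $f=0$ and $\rho_0=\tr\,\mathbf 1_{\{|x|>r\}}$, so that $E=\pi P(\tr)r^2$. Let
$(\rho,u)$ be any weak solution satisfying (\ref{T1})--(\ref{T3}), with $E^\theta$
allowed in (\ref{T2}). The proof of Proposition \ref{P4} uses only these bounds and
(\ref{mom}), so $\int_0^1\|(F,w)\|_\infty dt\to0$ as $r\to0$. In particular $\dv u$ and
$w$ are bounded in $L^1(0,1;L^\infty)$, and the log-Lipschitz norm of $u$ is bounded in
$L^1(0,1)$. The flow of $u$ and its inverse are then H\"older continuous, uniformly in
$r$ \cite[Chapter 3]{BCD}, and the flow carries the vacuum, by uniqueness for the mass
equation \cite{DL}. Thus, for small $r$ and $t\le1$, $\rho(t)$ vanishes on a disc of
radius $r^K$, with $K$ independent of $r$.

Pick $t\in[\frac12,1]$ with $\|F(t)\|_\infty\le\frac12P(\tr)$. On that disc
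$\nu(0)\dv u=F-P(\tr)\le-\frac12P(\tr)$, and the divergence theorem gives
$\langle u(t)\rangle^\alpha\ge C^{-1}r^{K(1-\alpha)}$. A bound by
$C(\alpha)E^\theta$ would force $2\theta\le K(1-\alpha)$, which fails for $\alpha$
close to $1$.
\end{rem}

\end{document}
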